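\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Ul}{Ul}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Surface Singularities with Finitely Many Ulrich Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
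We study the complex normal surface singularities that have at least one,
and only finitely many, indecomposable Ulrich modules. We prove that they are
rational and that their blow-ups have only quotient singularities. When the
projectivized tangent cone is reduced we classify them completely in terms of
the dual graph of the minimal resolution. The list omits some rational triple
points, which answers two questions of Kobayashi and Takahashi in the
negative, and it contains singularities that are not log canonical. The proof
relates Ulrich modules to vector bundles without cohomology on the fundamental
cycle, and these to representations of a star-shaped quiver.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A complex normal surface singularity has finitely many indecomposable maximal
Cohen--Macaulay (CM) modules exactly when it is a quotient singularity
\cite{Her,Aus,Esn}. There is a corresponding problem for \emph{Ulrich modules}
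\cite{Ulr,BHU}, the CM modules whose number of generators equals their
multiplicity. Call a ring \emph{Ulrich finite} if it has at least one, and only
finitely many, indecomposable Ulrich modules. Which surface singularities have
this property?

Cuong asked whether every non-Gorenstein CM local ring of minimal multiplicity
is Ulrich finite. Kobayashi and Takahashi \cite{KT} showed that this fails for
non-rational surface singularities. Their examples have infinitely many
indecomposable syzygies of CM modules, and under minimal multiplicity such
syzygies are Ulrich. A rational surface singularity, however, has only finitely
many indecomposable syzygies of CM modules, by a theorem of Iyama and Wemyss
\cite[3.6]{IW}. Kobayashi and Takahashi therefore asked whether every rational
surface singularity is Ulrich finite, and more generally whether finiteness for
syzygies implies finiteness for Ulrich modules
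\cite[Questions 1.10 and 1.11]{KT}.

The existence of Ulrich modules is better understood than their number. Some
normal surface singularities have none \cite{IMWZ}, but Iyengar, Ma and Walker
\cite{IMW} proved that they exist when the exceptional fibre of the blow-up of
the maximal ideal, that is, the projectivized tangent cone, is reduced.

In this paper we solve the finiteness problem for all normal surface
singularities with reduced exceptional fibre. Such a singularity is Ulrich
finite if and only if it is rational and its dual graph passes the following
test: replace each self-intersection number $-b$ by $-\min(b,v+1)$, where $v$ is
the valency of the vertex, and the result must be the graph of a quotient
singularity (Theorem \ref{main}). Both questions of Kobayashi and Takahashi
thus have negative answers, already in multiplicity three. On the other hand
many singularities that are not log canonical are Ulrich finite.

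Two necessary conditions hold with no assumption on the tangent cone or the
multiplicity. Every Ulrich finite normal surface singularity is rational, and
its blow-up has only quotient singularities (Theorem \ref{necessary}). The
second condition holds because every CM module at a point of the blow-up of a
rational singularity comes, up to free summands, from an Ulrich module.

For the classification we restrict sheaves on the minimal resolution to the
fundamental cycle, a method that goes back to Kahn \cite{Kahn}. Ulrich modules
give bundles with no cohomology, and when the graph is star-shaped such a bundle
amounts to a vector space with one flag for each arm. A count of parameters then
produces the infinite families. In the opposite direction we show that, apart
from one borderline case, making a curve more negative does not increase the
number of indecomposable Ulrich modules.

The paper is arranged as follows. Section 2 proves the two necessary conditions.
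Section 3 compares Ulrich modules with bundles on the fundamental cycle, and
Section 4 translates these bundles into flags. Sections 5 and 6 treat the
infinite and the finite cases, and Section 7 collects the results.

For cyclic quotient singularities the Ulrich modules were described by Nakajima
and Yoshida \cite{NY}, and our count for chains agrees with their bounds. We do
not obtain a classification for rational singularities with non-reduced
fundamental cycle. Remark \ref{nonreduced} shows that the answer there has a
different shape.

\medskip\noindent{\bf Conventions.}
Throughout, $(R,\m)$ is a complete local normal $\C$-algebra of dimension two
with residue field $\C$ and multiplicity $e\ge2$. We fix a minimal reduction
$Q=(x,y)$ of $\m$. The CM modules are the reflexive ones, and a CM module $M$ is
Ulrich if and only if $\m M=QM$. We write $\Ul(R)$ for the category of Ulrich
modules. It is closed under direct summands and has the Krull--Schmidt property.
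Hence $R$ is not Ulrich finite if it has infinitely many Ulrich modules of the
same rank. Objects are always counted up to isomorphism, and
$Y=\operatorname{Proj}\bigoplus_n\m^n$ is the blow-up.

\section{Cohomological properties of Ulrich modules}

Let $W\to\Spec R$ be a projective morphism from an integral scheme which is an
isomorphism over the punctured spectrum, and suppose that $\OO(1):=\m\OO_W$ is
invertible. Let $Z=Z_W$ be the Cartier divisor defined by this ideal. Since $x$
and $y$ generate $\OO(1)$, there is a locally split exact sequence
\begin{equation}\label{koszul}
0\to\OO(-1)\to\OO^2\to\OO(1)\to0.
\end{equation}

\begin{defin}
A torsion-free coherent sheaf $G$ on $W$ is \emph{$Z$-acyclic} if
$H^0(G|_Z)=H^1(G|_Z)=0$.
\end{defin}

For $W=Y$, the relation between such sheaves and Ulrich modules is due to
\cite{IMWZ,IMW}. We include a proof of the form that we need.

\begin{lemma}\label{acyclic}
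\begin{itemize}
\item[(a)] Let $G$ be $Z$-acyclic. Then $M:=H^0(G(1))$ is an Ulrich module and
equals $H^0(W\setminus Z,G)$. For $n\ge0$ we have $H^1(G(n))=0$ and
$H^0(G(n+1))=\m^nM$.
\item[(b)] For $W=Y$, the functor $G\mapsto H^0(G(1))$ is an equivalence from
the $Z$-acyclic sheaves to $\Ul(R)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{koszul} and induction, $H^0(G(n)|_Z)=0$ for $n\le0$ and
$H^1(G(n)|_Z)=0$ for $n\ge0$. Consider the sequences
$0\to G(n+1)\to G(n)\to G(n)|_Z\to0$. The first vanishing gives $M=H^0(G(n))$
for all $n\le1$. Hence $M=H^0(W\setminus Z,G)$, which is reflexive. The second
vanishing and the theorem on formal functions give $H^1(G(n))=0$ for $n\ge0$.
Now \eqref{koszul} yields $H^0(G(n+1))=Q^nM$. This module contains $\m^nM$, so
$\m^nM=Q^nM$.

(b) Let $M$ be Ulrich and let $F$ be the sheaf associated with
$\bigoplus\m^nM$. Then $F|_Z$ is associated with
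$\operatorname{gr}_\m M=\operatorname{gr}_QM=(M/QM)[x,y]$, so its direct image
under the finite map $(x:y)\colon Z\to\mathbb{P}^1$ is a trivial bundle. Thus
$F(-1)$ is $Z$-acyclic. By (a) and the ampleness of $\OO(1)$, the functor
$M\mapsto F(-1)$ is a quasi-inverse.
\end{proof}

The main result of this section is the following. Smooth points count as
quotient singularities.

\begin{thm}\label{necessary}
If $R$ is Ulrich finite, then $R$ is a rational singularity and $Y$ has only
quotient singularities.
\end{thm}

We first reduce to the case of minimal multiplicity.

\begin{lemma}\label{minmult}
If $\m^2\ne Q\m$ and $R$ has an Ulrich module $M$ of rank $r>0$, then it has
infinitely many Ulrich modules of rank $r$.
\end{lemma}

\begin{proof}
Let $\rho\colon W\to Y$ be a resolution. On both $Y$ and $W$ we have
$H^0(\OO)=R$ and $H^0(\OO(1))=\m$. Hence, on both, the sequence
$0\to\OO\to\OO(1)^2\to\OO(2)\to0$ embeds $\m^2/Q\m$ in $H^1(\OO)$. The two
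embeddings are compatible, so $\rho^*\colon H^1(\OO_Y)\to H^1(\OO_W)$ is
non-zero. By the theorem on formal functions, the same holds for the projective
curves $Y_n$ and $W_n$ defined by $\m^n$, for some $n\ge1$. Therefore the
homomorphism of connected algebraic groups
\[
\Pic^0(Y_n)\to\Pic^0(W_n),\qquad L\mapsto\rho^*L^r,
\]
has non-zero differential. It thus takes infinitely many values on every
non-empty open set.

Let $G$ be the $Z$-acyclic sheaf on $Y$ corresponding to $M$. By
semicontinuity, the $L$ for which $G|_Z\otimes L$ has no cohomology form a
non-empty open set. Each such $L$ extends to $Y$, by the vanishing of $H^2$ on
curves and Grothendieck's existence theorem. Then $G\otimes L$ defines an Ulrich
module of rank $r$, whose determinant in $\Cl(R)$ is $\det M+[\rho^*L^r]$. The
intersection form on $W$ is negative definite, so a line bundle of degree zero
on all exceptional curves is determined by its class in $\Cl(R)$. Hence
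infinitely many determinants occur.
\end{proof}

Suppose that $R$ is rational. Then $Y$ is normal, $H^1(\OO_Y)=0$, and $\m$ has
$e+1$ generators \cite{Art66,Lip}. On $Y$ we have $\chi(\OO_Z)=1$ and
$\deg\OO_Z(1)=e$. The generators of $\m$ define a vector bundle $P$ of rank $e$,
on $Y$ or on any $W$, by
\begin{equation}\label{P}
0\to P\to\OO^{e+1}\to\OO(1)\to0.
\end{equation}
The next proof removes cohomology by a general deformation, in the manner of
Faltings' work on semistable bundles on curves \cite{Fal}.

\begin{prop}\label{stalks}
Let $R$ be rational, $q\in Y$ a closed point, and $N$ a non-zero CM module over
$A:=\widehat\OO_{Y,q}$. Then there is a $Z$-acyclic sheaf on $Y$ whose completed
stalk at $q$ is the direct sum of $N$ and a free module.
\end{prop}

\begin{proof}
(i) We extend $N$ to $Y$. Choose elements of $N$ that form a basis at the
minimal primes of $\m A$. They give an exact sequence $0\to A^n\to N\to T\to0$
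in which $T/\m T$ has finite length. The ring $A/\operatorname{ann}T$ is then
finite over $R$, and is a quotient of $\OO_{Y,q}$ by Nakayama's lemma. So $T$ is
a coherent sheaf on $Y$ whose support has no closed point other than $q$, and
$\Ext^1_Y(T,\OO^n)=\Ext^1_A(T,A^n)$. We obtain a reflexive sheaf $F$ with
completed stalk $N$ at $q$, which is free at the other closed points.

(ii) For a Weil divisor $0<D\le Z$ put $\OO_D=\OO_Y/\OO_Y(-D)$, and let $F_D$ be
the quotient of $F|_D$ by its largest subsheaf of finite length. Note that
$F_Z=F|_Z$. As $H^1(\OO_D)=0$, we have $\chi(\OO_D)\ge1$, and so
\[
\chi(P_D)=e\,\chi(\OO_D)-\deg\OO_D(1)
\]
is positive for $D\ne Z$ and zero for $D=Z$. Moreover $\chi(\OO_Z)=1$ and
$\chi(\OO_Z(-1))=1-e<0$. By adding to $F$ copies of $\OO$ and $\OO(-1)$, and
then copies of $P$, we arrange that $r:=\rank F\ge2$ and
\begin{equation}\label{chi}
\chi(F_Z)=0,\qquad \chi(F_D)\ge0\quad\text{for all }0<D\le Z.
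\end{equation}

(iii) Cover $Z$ by two dense affine open sets $U_1,U_2$ such that the formal
completion of $F$ along $Z$ is free on $U=U_1\cap U_2$. Let $\mathcal{G}$ be the
group generated by the automorphisms $1+a$ of this free sheaf on $U$ with
$a^2=0$. Regluing by an element of $\mathcal{G}$ gives, by the existence theorem,
a coherent sheaf on $Y$ with the same completed stalks as $F$. Regluing $F_D$ by
$1+\lambda a$, for $\lambda\in\C$, gives a flat family over $\mathbb{A}^1$. Hence
regluing by $\mathcal{G}$ preserves \eqref{chi}.

Replace $F$ by such a regluing for which $\sum_Dh^1(F_D)$ is least. By
semicontinuity, $h^1$ is then constant near $\lambda=0$ in each of the above
families, and so is $h^0$. Thus every $s\in H^0(F_D)$ extends to the family near
$\lambda=0$. Differentiating at $\lambda=0$ shows that
\begin{equation}\label{petri}
\text{the \v Cech class of $as$ in $H^1(F_D)$ is zero whenever $a^2=0$.}
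\end{equation}

(iv) We claim that $H^1(F_Z)=0$. By \eqref{chi} this finishes the proof. If the
claim fails, take a minimal $D$ with $H^1(F_D)\ne0$. Serre duality gives a
non-zero map $\varphi\colon F_D\to\omega_D$. It is surjective at the generic
point of each component $C$ of $D$, since otherwise it would factor through
$\omega_{D-C}$, against the choice of $D$. By \eqref{chi} there is a non-zero
section $s$ of $F_D$, and $s$ is non-zero at some generic point $\eta$ of $D$.

After a constant change of the basis $e_1,\dots,e_r$ on $U$, every
$\varphi(e_i)$ generates the free module $\omega_{D,\eta}$. Write
$s=\sum s_je_j$, choose $j$ with $s_j\ne0$ at $\eta$, and choose $i\ne j$. Then
$\theta:=s_j\varphi(e_i)$ is a non-zero section of $\omega_D$ on $U$. Apply
\eqref{petri} to the matrix with a single entry $f$ in position $(i,j)$. We find
that the class of $f\theta$ in $H^1(\omega_D)$ vanishes for every
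$f\in\Gamma(U,\OO_D)$.

On the other hand $\theta$ extends to a non-zero map $\mathcal{I}\to\omega_D$,
for an ideal sheaf $\mathcal{I}\subset\OO_D$ that equals $\OO_D$ on $U$. By Serre
duality the induced map $H^1(\mathcal{I})\to H^1(\omega_D)$ is non-zero. Its
image consists of the classes of the $f\theta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{necessary}]
By Lemma \ref{minmult}, $R$ has minimal multiplicity. A non-rational normal
surface singularity of minimal multiplicity has infinitely many indecomposable
Ulrich modules, by \cite[Theorem A(1)]{KT}, which rests on \cite{DITV}. So $R$
is rational. Let $q\in Y$ be a closed point. By Lemma \ref{acyclic}(b) and
Proposition \ref{stalks}, every indecomposable CM module over
$\widehat\OO_{Y,q}$ is a summand of the completed stalk of one of finitely many
sheaves. Thus $\widehat\OO_{Y,q}$ has finitely many indecomposable CM modules,
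and it is a quotient singularity by \cite{Aus,Esn}.
\end{proof}

\section{Ulrich modules on the minimal resolution}

Until the end of Section 6, $R$ is rational. Let $\pi\colon X\to\Spec R$ be the
minimal resolution, with exceptional curves $E_i\cong\mathbb{P}^1$. The dual
graph $\Gamma$ is a tree. We label the vertex $i$ by $b_i:=-E_i^2\ge2$ and
denote its valency by $v_i$. A vertex, or the corresponding curve, is an
\emph{end} if $v_i=1$ and a \emph{node} if $v_i\ge3$.

By \cite{Art66}, $\m\OO_X$ is invertible and $Z:=Z_X$ is the fundamental cycle.
The map $X\to Y$ contracts the curves with $Z\cdot E_i=0$, which we call
\emph{Tjurina curves}.

\begin{lemma}\label{reduced}
$Z_Y$ is reduced if and only if $Z$ is reduced.
\end{lemma}

\begin{proof}
As $Y$ is normal, $Z_Y$ is reduced if and only if $D:=Z-Z_{\rm red}$ is
supported on Tjurina curves. In that case $Z\cdot D=0$, and Riemann--Roch gives
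\[
0=\chi(\OO_{Z_{\rm red}})-\chi(\OO_Z)=\tfrac12(K_X\cdot D-D^2).
\]
Since $K_X\cdot D\ge0$, this forces $D=0$.
\end{proof}

We also assume, until the end of Section 6, that $Z$ is reduced. Equivalently,
$s_i:=b_i-v_i\ge0$ for all $i$. Then $\OO(1)$ has degree $s_i$ on $E_i$, and the
dualizing sheaf $\omega_Z$ has degree $v_i-2$. An end is never a Tjurina curve.
A vector bundle on a subcurve of $Z$ that is globally generated on each
component is globally generated, because sections can be extended across a tree
one component at a time.

\begin{defin}
Let $\VV$ be the category of vector bundles on $Z$ that have no cohomology and
are globally generated on every Tjurina curve. Let $\UU$ be the category of
vector bundles $G$ on $X$ with $G|_Z\in\VV$.
\end{defin}

\begin{prop}\label{equiv}
The functor $G\mapsto H^0(G(1))$ is an equivalence $\UU\to\Ul(R)$. Every object
of $\VV$ is the restriction of an object of $\UU$.
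\end{prop}

\begin{proof}
Let $G\in\UU$. Then $M=H^0(G(1))$ is Ulrich by Lemma \ref{acyclic}. Since
$H^1(G|_{E_i})=0$, the summands of $G|_{E_i}$ have degree at least $-1$. So
$G(1)$ is globally generated on every $E_i$, and hence on $Z$. As
$H^1(G(2))=0$, it is globally generated on $X$. Thus
$G(1)=\pi^*M/\text{torsion}$.

Conversely let $M$ be Ulrich. The sheaf $F=\pi^*M/\text{torsion}$ is locally
free with $H^0(F)=M$ \cite{AV,Esn}. We have $H^1(\OO_X)=0$, and $H^1(P)=0$ by
\eqref{P}. Since $F$ is globally generated, it follows that
$H^1(F)=H^1(F\otimes P)=0$. Now \eqref{P} gives $H^0(F(1))=\m M$, and
\eqref{koszul} gives $H^1(F(-1))=\m M/QM=0$. Also $H^0(F(-1))=H^0(F)$, because
$M$ is reflexive. The sequence $0\to F\to F(-1)\to F(-1)|_Z\to0$ shows that
$F(-1)$ is $Z$-acyclic. On a Tjurina curve it is isomorphic to $F$, so it lies
in $\UU$. This proves the equivalence.

Finally, a vector bundle on $Z$ extends successively to each $nZ$, as $H^2$
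vanishes on curves, and then to $X$ by the existence theorem.
\end{proof}

Under a condition on the nodes, the extension is unique.

\begin{thm}\label{restriction}
For a node $i$, let $\lambda_i$ be the number of ends adjacent to $i$. Suppose
that
\begin{equation}\label{node}
s_i+\lambda_i\ge v_i-1\quad\text{for every node }i.
\end{equation}
Then restriction $\UU\to\VV$ is bijective on isomorphism classes.
\end{thm}

The proof uses a vanishing lemma.

\begin{lemma}\label{vanishing}
Let $G,G'\in\VV$, and let $N$ be a line bundle on $Z$ such that
$d_i:=\deg N|_{E_i}-v_i+2\ge0$ for all $i$. Then the image of any map
$G'\otimes N\to G\otimes\omega_Z$ is supported on those connected components of
$\bigcup_{d_i=0}E_i$ which contain a curve that is not a Tjurina curve.
\end{lemma}

\begin{proof}
Let $I$ be the image, and $r_i$ its rank on $E_i$. The quotient
$I\otimes N^{-1}$ of $G'$ has no $H^1$, and the subsheaf
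$I\otimes\omega_Z^{-1}$ of $G$ has no $H^0$. Hence
\[
0\le\chi(I\otimes N^{-1})=\chi(I\otimes\omega_Z^{-1})-\sum r_id_i\le-\sum r_id_i .
\]
So $r_i=0$ when $d_i>0$, and $H^0(I\otimes N^{-1})=0$. As $I$ has no subsheaf of
finite length, it is a direct sum of sheaves on the connected components of
$\bigcup_{d_i=0}E_i$. On a component made of Tjurina curves, $G'$ is globally
generated. There $I\otimes N^{-1}$ is globally generated and has no sections, so
it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{restriction}]
Let $G,G'\in\UU$ and $\HH=G^\vee\otimes G'$. Let $B$ be the sum of the ends
adjacent to nodes, and put $Z'=Z-B$. For $n\ge0$ we apply Lemma \ref{vanishing}
to $N_n=\OO(-Z'-nZ)|_Z$, for which
\[
d_i=\begin{cases}
ns_i&\text{if }E_i\subset B,\\
(n+1)s_i+\lambda_i-v_i+2&\text{if $i$ is a node},\\
(n+1)s_i-v_i+2&\text{otherwise.}
\end{cases}
\]
The second expression is positive by \eqref{node}. The third is non-negative,
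and vanishes only for Tjurina curves. The space $H^1(Z,\HH\otimes N_n)$ is dual
to $\Hom_Z(G'\otimes N_n,G\otimes\omega_Z)$, so it vanishes for $n\ge1$. By the
theorem on formal functions, $H^1(X,\HH(-Z'))=H^1(Z,\HH\otimes N_0)$.

The curves in $B$ meet only nodes, so for $n=0$ the lemma shows that every map
is supported on $B$. Dually, the restriction
$H^1(X,\HH(-Z'))\to H^1(B,\HH(-Z')|_B)$ is injective. Therefore the map
\[
H^1(X,\HH(-Z))\to H^1(X,\HH(-Z'))
\]
is zero. Given an isomorphism $\varphi\colon G|_Z\to G'|_Z$, this map sends the
obstruction to extending $\varphi$ to the obstruction to extending
$\varphi|_{Z'}$. So $\varphi|_{Z'}$ extends to some $\Phi\colon G\to G'$. Now
$\det\Phi$ is a section of a line bundle of degree zero on every $E_i$, and it
does not vanish on $Z'$. Hence it vanishes nowhere on $Z$, and $\Phi$ is an
isomorphism.
\end{proof}

The next result does not need \eqref{node}. It uses a change of
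self-intersection numbers that is familiar from the theory of sandwiched
singularities \cite{Spi}.

\begin{prop}\label{domination}
Suppose that $s_i\ge2$ and $v_i\ge1$. Then there is a rational singularity $R'$,
whose graph is obtained from $\Gamma$ by replacing $b_i$ with $b_i-1$, and an
injection from the set of indecomposable Ulrich $R$-modules to the set of
indecomposable Ulrich $R'$-modules.
\end{prop}

\begin{proof}
By \cite[3.8]{Art69}, $R$ is the completion of an analytic singularity. Let $S$
be the minimal resolution of the latter, regarded as a germ along $Z$. Take a
point $q\in E_i$ on no other curve, and coordinates $(w,z)$ centred at $q$ with
$E_i=\{z=0\}$. Cut out the part of $S$ over a small disc $|w|\le\epsilon$. Glue
in a bidisc with coordinates $(w,z')$ by the rule $z'=wz$ over the annulus
$\epsilon<|w|<2\epsilon$.

This gives a smooth surface germ $S'$ along the same curve $Z$, in which $E_i^2$
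has increased by one. We still have $Z\cdot E_j\le0$ for all $j$, with equality
for the same curves as before. So the intersection form is negative definite,
and $Z$ contracts by Grauert's theorem. The fundamental cycle is $Z$, of
arithmetic genus zero, so the resulting singularity is rational \cite{Art66}.
Let $R'$ be its completion.

The formula $z'=wz$ defines a map $S\to S'$ which is the identity on $Z$ and a
local isomorphism at each point of $Z\setminus\{q\}$. It induces a morphism
$\sigma\colon\widehat X\to\widehat X'$ of the formal completions along $Z$, which
is an isomorphism over $Z\setminus\{q\}$. By the existence theorem we may
identify bundles on the resolutions with bundles on these completions.

Let $G\in\UU$, and trivialize $G$ on a neighbourhood of $q$ in $\widehat X$. Use
this trivialization to glue $G|_{Z\setminus\{q\}}$ to the free sheaf on the same
neighbourhood in $\widehat X'$. We get a bundle $G'$ with $\sigma^*G'\cong G$. In
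particular $G'|_Z\cong G|_Z$. The Tjurina curves have not changed, so $G'$ lies
in the category $\UU$ of $R'$. Since $\sigma^*G'\cong G$, non-isomorphic
indecomposable bundles $G$ give non-isomorphic indecomposable bundles $G'$. Now
apply Proposition \ref{equiv}.
\end{proof}

\section{Combinatorics on star-shaped graphs}

In this section $\Gamma$ has at most one node. Let $E_0$ be the node if there is
one, and the first curve of the chain otherwise. The other curves form $v=v_0$
chains, the \emph{arms}. We write an arm as $[b_1,\dots,b_l]$, starting from the
curve that meets $E_0$.

\begin{defin}
Cut the sequence $b_1,\dots,b_l$ after each entry $b_j\ge3$ with $j<l$, and let
$l_1,\dots,l_m$ be the lengths of the pieces, in order. We put
\[
u:=(l_1+1)(l_2+1)\cdots(l_m+1),\qquad h:=u/(l_1+1),
\]
and call $u$ the \emph{weight} of the arm.
\end{defin}

\begin{example}\label{smallarms}
The arms of weight at most $5$ are as follows, where $a\ge2$ and $c\ge3$ are
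arbitrary.
\[
\begin{array}{c|cccc}
u&2&3&4&5\\ \hline
\text{arm}&[a]&[2,a]&[2,2,a]\text{ or }[c,a]&[2,2,2,a]
\end{array}
\]
\end{example}

\begin{defin}
Let $u_i,h_i$ be the numbers attached to the $i$-th arm. An object of the
category $\FF(\Gamma)$ is a finite-dimensional vector space $V$ with chains of
subspaces
\[
0=V_{i,0}\subseteq V_{i,1}\subseteq\dots\subseteq V_{i,u_i}=V\qquad(1\le i\le v).
\]
If $E_0$ is a Tjurina curve, we require in addition that
\begin{equation}\label{span}
V_{1,h_1}+\dots+V_{v,h_v}=V.
\end{equation}
Morphisms are the linear maps that preserve these flags.
\end{defin}

\begin{thm}\label{flags}
There is a bijection between the isomorphism classes in $\VV$ and those in
$\FF(\Gamma)$. It preserves direct sums and takes rank to dimension.
\end{thm}

We first look at a single arm $A=E_1\cup\dots\cup E_l$, meeting $E_0$ at $p$.
Call a line bundle $L$ on $A$ \emph{admissible} if $H^1(L)=H^0(L(-p))=0$ and $L$
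has non-negative degree on the Tjurina curves of $A$.

\begin{lemma}\label{arm}
There are exactly $u$ admissible line bundles. They can be numbered
$L_1,\dots,L_u$ so that the following hold.
\begin{itemize}
\item[(a)] There is a map $L_a\to L_{a'}$ that is non-zero at $p$ if and only if
$a'\le a$.
\item[(b)] $L_a(-p)$ has no cohomology for $a\le u-h$, and $L_a$ has no
cohomology for $a>u-h$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $A_j=E_j\cup\dots\cup E_l$ and $p_j=E_{j-1}\cap E_j$. For a line bundle $L$
let $\epsilon_j=\chi(L|_{A_j})$ and $\epsilon_{l+1}=1$. Then
$\deg L|_{E_j}=\epsilon_j-\epsilon_{j+1}$, so line bundles correspond
bijectively to sequences of integers $\epsilon_1,\dots,\epsilon_l$.

If $H^1(L)=H^0(L(-p))=0$, then $H^1(L|_{A_j})=H^0(L|_{A_j}(-p_j))=0$ for all $j$,
and so $\epsilon_j\in\{0,1\}$. The converse follows by descending induction on
$j$. Indeed, by induction either $L|_{A_{j+1}}$ or $L|_{A_{j+1}}(-p_{j+1})$ has
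no cohomology, according as $\epsilon_{j+1}$ is $0$ or $1$. In both cases
$L|_{A_j}$ and $L|_{A_j}(-p_j)$ have the cohomology of
$\OO_{\mathbb{P}^1}(\epsilon_j-1)$ and $\OO_{\mathbb{P}^1}(\epsilon_j-2)$.

The curve $E_j$ is a Tjurina curve exactly when $j<l$ and $b_j=2$. Thus the
admissible bundles correspond to the sequences in $\{0,1\}^l$ that are
non-increasing on each piece of the arm. There are $u$ such sequences, and $h$
of them have $\epsilon_1=0$.

A non-trivial line bundle on $A$ has a section that is non-zero at $p$ if and
only if its first non-zero degree is positive. So (a) holds if we number the
bundles in decreasing lexicographic order of their degrees. An admissible $L$
has $\chi(L)=1$ exactly when it has a section that is non-zero at $p$. These
bundles therefore come first, which gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{flags}]
(i) Every vector bundle on a chain of projective lines is a direct sum of line
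bundles \cite{DG}. Let $\mathcal{B}$ be the category of bundles $G$ on $Z$ whose
restriction to each arm is a sum of admissible line bundles. For an arm $A$, the
sheaf $G|_A$ is a quotient of $G$, and $G|_A(-p)$ is a subsheaf. Hence
$\VV\subset\mathcal{B}$.

Let $G\in\mathcal{B}$ and write $G|_A=\bigoplus L_a^{m_a}$. Let $F_a$ be the
fibre at $p$ of $\bigoplus_{a'\le a}L_{a'}^{m_{a'}}$. By Lemma \ref{arm}(a), a
linear map between the fibres at $p$ of two such bundles extends over $A$ if and
only if it preserves the flags $F_\bullet$. So restriction to $E_0$ is a full
functor from $\mathcal{B}$ to the category of bundles on $E_0$ with a flag of
$u_i$ steps at the point where the $i$-th arm is attached. Every such flagged
bundle arises, by gluing. If a map in $\mathcal{B}$ induces an isomorphism of
flagged bundles, then the numbers $m_a$ agree. Its determinant is then a section
of a trivial line bundle that is non-zero on $E_0$, so the map is an
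isomorphism. Thus the functor is bijective on isomorphism classes.

(ii) Let $G^-\subset G|_{E_0}$ be the subsheaf of sections whose value lies in
$F_{u-h}$ at each point of attachment. It is obtained from $G$ by removing, for
each arm, the subsheaf $\bigoplus_{a\le u-h}L_a(-p)^{m_a}$ and the quotient
$\bigoplus_{a>u-h}L_a^{m_a}$. By Lemma \ref{arm}(b), $G$ and $G^-$ have the same
cohomology. So $G$ has no cohomology if and only if
$G^-\cong V\otimes\OO_{\mathbb{P}^1}(-1)$ for a vector space $V$.

A flag at $p$ is the same as an increasing chain of lattices
$(\Lambda_a)_{a\in\mathbb{Z}}$ over $\OO_{E_0,p}$, where
$\Lambda_{a+u}=\Lambda_a(p)$ and $\Lambda_u$ is the stalk of $G|_{E_0}$. The
stalk of $G^-$ is $\Lambda_{u-h}$. The same chain is determined by $G^-$ together
with the subspaces
\[
\Lambda_{u-h+a}/\Lambda_{u-h}\subseteq\Lambda_{u-h}(p)/\Lambda_{u-h}\cong V
\qquad(0\le a\le u),
\]
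which form an arbitrary flag. For the $i$-th arm, call them $V_{i,a}$. In this
way the objects of $\mathcal{B}$ without cohomology correspond to vector spaces
with $v$ flags.

(iii) It remains to decide when $G|_{E_0}$ is globally generated. This happens
if and only if it has no non-zero map to $\OO_{\mathbb{P}^1}(-1)$. A map
$G^-\to\OO_{\mathbb{P}^1}(-1)$ is a linear form on $V$, and it extends to
$G|_{E_0}$ exactly when it kills every $V_{i,h_i}$. So the condition is
\eqref{span}.
\end{proof}

Together with Proposition \ref{equiv} and Theorem \ref{restriction}, this gives
a description of all Ulrich modules.

\begin{cor}\label{bijection}
If $\Gamma$ is a chain, or has a single node and satisfies \eqref{node}, then the
indecomposable Ulrich modules of rank $r$ correspond bijectively to the
indecomposable objects of $\FF(\Gamma)$ of dimension $r$.
\end{cor}

\begin{example}
Suppose that each arm is a single curve and $b_0>v$. Then classifying the Ulrich
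modules is the same as classifying vector spaces with $v$ subspaces. This problem
is finite for $v\le3$, tame for $v=4$ and wild for $v\ge5$. Here $Y=X$ is smooth,
so the converse of Theorem \ref{necessary} is false.
\end{example}

\section{Infinite type}

By Proposition \ref{equiv}, infinitely many objects of $\VV$ of a given rank
yield infinitely many Ulrich modules of that rank. So condition \eqref{node}
plays no role in this section. We start with a dimension count in the style of
Tits.

\begin{lemma}\label{onenode}
Suppose that $\Gamma$ has exactly one node, and that either $v\ge4$, or $v=3$ and
$\frac1{u_1}+\frac1{u_2}+\frac1{u_3}\le1$. Then $R$ has infinitely many Ulrich
modules of rank $n$ for some $n\in\{2,3,4,6\}$.
\end{lemma}

\begin{proof}
All weights are at least $2$. After renumbering the arms, we can choose
$t_i\le u_i$ so that $(t_1,\dots,t_v)$ is one of
\[
(2,2,2,2,1,\dots,1),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6).
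\]
Let $n=\max t_i$ and $V=\C^n$. Consider the flags with $\dim V_{i,a}=an/t_i$ for
$a\le t_i$, and $V_{i,a}=V$ for $a>t_i$. They form an irreducible variety of
dimension
\[
\frac{n^2}{2}\sum_i\Bigl(1-\frac1{t_i}\Bigr)=n^2 .
\]
Since $\sum n/t_i\ge n$ and $h_i\ge1$, condition \eqref{span} holds on a dense
open subset. The group $PGL(V)$ has dimension $n^2-1$, so it has infinitely many
orbits there. Now use Theorem \ref{flags}.
\end{proof}

\begin{lemma}\label{twonodes}
If $\Gamma$ has at least two nodes, then $R$ has infinitely many Ulrich modules
of rank two.
\end{lemma}

\begin{proof}
Let $C$ be the chain joining two nodes $E'$ and $E''$, including both. Choose
four disjoint chains $A_1,\dots,A_4$ leading from $C$ to ends of $\Gamma$,
attached at points $p_1,p_2\in E'$ and $p_3,p_4\in E''$. Let $L_j$ be the line
bundle on $A_j$ of degree $-1$ on the end and $0$ elsewhere. It has no
cohomology. Let $N$ be the line bundle on $C$ of degree $1$ on $E''$ and $0$
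elsewhere.

Given distinct lines $\ell_1,\dots,\ell_4$ in $V=\C^2$, define a bundle $G$ on
$Z$ as follows. Take $N\otimes V$ on $C$ and $\OO\oplus L_j$ on $A_j$, and glue
them so that the fibre of $\OO$ at $p_j$ is $N\otimes\ell_j$. On the remaining
trees, each of which is attached at one point, take the trivial bundle. Then $G$
is globally generated on every curve other than four ends, and so on every
Tjurina curve.

For a tree $T$ of projective lines and a smooth point $p$, the sheaf $\OO_T(-p)$
has no cohomology. Since the same holds for $L_j$, and $H^1(N)=0$, the groups
$H^0(G)$ and $H^1(G)$ are the kernel and cokernel of the evaluation map
\[
H^0(C,N)\otimes V\to\bigoplus_{j=1}^4V/\ell_j .
\]
Both sides have dimension four. An element of the kernel is constant on the
components other than $E''$, with value in $\ell_1\cap\ell_2=0$. On $E''$ it is
therefore the product of a linear form, non-zero at $p_3$ and $p_4$, with a
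vector of $\ell_3\cap\ell_4=0$. So the map is bijective and $G\in\VV$.

An isomorphism between two such bundles restricts on $C$ to an element of
$GL(V)$. It respects the lines $\ell_j$, as these are the images of
$H^0(A_j,G)$. Hence the cross-ratio of the four lines is an invariant of $G$.
\end{proof}

\begin{example}
The rational triple point defined in $\C[[z_0,z_1,z_2,t]]$ by the $2\times2$
minors of
\[
\begin{pmatrix}z_0&z_1&z_2\\ z_1&z_2&t^3-z_0\end{pmatrix}
\]
has $b_0=3$ and three arms $[2,2]$. Its weights are $(3,3,3)$, so it has
infinitely many Ulrich modules of rank three. Like every rational surface
singularity, it has only finitely many indecomposable syzygies of CM modules
\cite[3.6]{IW}. This answers both questions of \cite{KT}.
\end{example}

\section{Finite type}

\begin{defin}
Let $\Gamma^\flat$ be the graph obtained from $\Gamma$ by replacing each $b_i$
with $\min(b_i,v_i+1)$. If $\Gamma$ is a single vertex, put
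$\Gamma^\flat=\Gamma$.
\end{defin}

The \emph{determinant} of an arm is the absolute value of the determinant of its
intersection matrix. By Brieskorn \cite[2.10, 2.11]{Bri}, a rational singularity
is a quotient singularity if and only if its graph is a chain, or a star with
three arms whose determinants satisfy
$\frac1{n_1}+\frac1{n_2}+\frac1{n_3}>1$.

\begin{lemma}\label{finite}
\begin{itemize}
\item[(a)] If $\Gamma^\flat$ is the graph of a quotient singularity, then $R$ is
Ulrich finite.
\item[(b)] This is the case if $\Gamma$ is a chain, or a star with three arms and
$\frac1{u_1}+\frac1{u_2}+\frac1{u_3}>1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Non-zero Ulrich modules exist, for instance by Proposition \ref{stalks}.
Repeated use of Proposition \ref{domination} embeds the set of indecomposable
ones into the corresponding set for a rational singularity with graph
$\Gamma^\flat$. That is a quotient singularity, so it has finitely many
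indecomposable CM modules \cite{Her}.

(b) This is clear for chains. Otherwise the weights are $(2,2,u)$, $(2,3,3)$,
$(2,3,4)$ or $(2,3,5)$. Passing to $\Gamma^\flat$ sets $a=2$ and $c=3$ in Example
\ref{smallarms}. An arm of weight $2$, $3$ or $5$ then has determinant equal to
its weight, and an arm of weight $4$ has determinant $4$ or $5$. In each case
Brieskorn's inequality holds.
\end{proof}

We now count the indecomposable Ulrich modules by Corollary \ref{bijection}. If
\eqref{span} is not imposed, the indecomposable objects of $\FF(\Gamma)$ are the
indecomposable representations, non-zero at the centre, of the star-shaped quiver
whose arms have $u_i-1$ vertices and point inwards. In the Dynkin case, Gabriel's
theorem \cite{Gab} identifies them with the positive roots whose central
coefficient is non-zero. This coefficient is the rank of the module.

\medskip\noindent\textbf{Chains.}
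There is at most one flag. So there are $u$ indecomposables, where $u$ is the
weight of the arm, and $u=1$ for a single curve.

\medskip\noindent\textbf{Weights $(2,2,u)$.}
Condition \eqref{node} holds for all $b_0\ge3$, and the root system is
$D_{u+2}$. For $b_0\ge4$ there are $4u$ indecomposables of rank one and
$u(u-1)/2$ of rank two. For $b_0=3$ we must impose \eqref{span}. In rank two it
always holds, since the first two arms give distinct lines. In rank one it
excludes $u-h$ objects, where $h$ belongs to the third arm.

\medskip\noindent\textbf{Weights $(2,3,3)$, $(2,3,4)$, $(2,3,5)$.}
Condition \eqref{node} holds for $b_0\ge4$. The root systems $E_6,E_7,E_8$ have
$36$, $63$ and $120$ positive roots, of which $7$, $10$ and $14$ vanish at the
centre. This leaves $29$, $53$ and $106$. For $b_0=3$ the number is finite by
Lemma \ref{finite}, but we do not determine it.

\begin{example}
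The singularity with $b_0=3$ and three arms $[4]$ is not log canonical. It has
exactly eight indecomposable Ulrich modules, seven of rank one and one of rank
two.
\end{example}

\section{Summary of the classification}

We return to an arbitrary normal surface singularity $R$. In the table below
$a,a',a''\ge2$ and $c\ge3$ are arbitrary, and $u,h$ are the numbers attached to
the arm $A$.

\begin{thm}\label{main}
Suppose that the exceptional fibre of the blow-up of $\m$ is reduced. Then the
following are equivalent.
\begin{itemize}
\item[(a)] $R$ is Ulrich finite.
\item[(b)] $R$ is rational and $\Gamma^\flat$ is the graph of a quotient
singularity.
\item[(c)] $R$ is rational, and $\Gamma$ is either a chain or a star with
$b_0\ge3$ and with three arms as in the table.
\end{itemize}
The last two columns give the number of indecomposable Ulrich modules.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
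\text{arms}&\text{weights}&b_0\ge4&b_0=3\\ \hline
{[a],\ [a'],\ \text{any arm }A}&(2,2,u)&u(u+7)/2&u(u+5)/2+h\\
{[a],\ [2,a'],\ [2,a'']}&(2,3,3)&29&\text{finite}\\
{[a],\ [2,a'],\ [2,2,a'']}&(2,3,4)&53&\text{finite}\\
{[a],\ [2,a'],\ [c,a'']}&(2,3,4)&53&\text{finite}\\
{[a],\ [2,a'],\ [2,2,2,a'']}&(2,3,5)&106&\text{finite}
\end{array}
\]
Every other rational singularity with reduced fundamental cycle has infinitely
many indecomposable Ulrich modules of rank at most six.
\end{thm}

\begin{proof}
Each of the three conditions implies that $R$ is rational, by Theorem
\ref{necessary} in the case of (a). The fundamental cycle is then reduced by
Lemma \ref{reduced}. By Example \ref{smallarms}, the table lists the triples of
arms with $\sum1/u_i>1$. So (a)$\Rightarrow$(c) and the last assertion follow
from Lemmas \ref{onenode} and \ref{twonodes}, while
(c)$\Rightarrow$(b)$\Rightarrow$(a) is Lemma \ref{finite}. The numbers were
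computed in Section 6.
\end{proof}

\begin{remark}\label{nonreduced}
Without the hypothesis of Theorem \ref{main}, an Ulrich finite singularity can
have a node of any valency. Let $n\ge3$, and let $R$ be rational with $b_0=n-1$
and $n$ arms $[2]$. Then $Z=2E_0+E_1+\dots+E_n$, the only non-zero number
$Z\cdot E_i$ is $Z\cdot E_0=2-n$, and $e=2n-4$.

Let $M_0$ be Wunram's special module for $E_0$ \cite{Wun}, which has rank two.
The bundle $P^\vee$ is globally generated, with $H^1(P)=0$ and
$c_1(P^\vee)=-Z$. By \cite{Wun} it corresponds to the special module
$M_0^{n-2}$. Hence the second syzygy of the residue field is
$H^0(P)=(M_0^*)^{n-2}$. In $\Cl(R)$ we have $(n-2)\det M_0=0$ and
$[\omega_R]=(n-3)\det M_0=-\det M_0$. So $\Hom_R(M_0^*,\omega_R)\cong M_0^*$, and
this second syzygy is isomorphic to its canonical dual. By \cite[Theorem B]{KT},
the Ulrich modules are then the syzygies of CM modules that have no free summand.
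By \cite[2.7]{IW} these are the duals of the special modules without free
summands. Thus $R$ has exactly $n+1$ indecomposable Ulrich modules.

Deleting one end gives a graph with reduced fundamental cycle, which is not
Ulrich finite for $n\ge5$. So, unlike finite CM type, Ulrich finiteness does not
pass to subgraphs.
\end{remark}

\begin{thebibliography}{IMWZ24}

\bibitem[Art66]{Art66}
M.~Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math.
\textbf{88} (1966), 129--136.

\bibitem[Art69]{Art69}
M.~Artin, \emph{Algebraic approximation of structures over complete local
rings}, Publ. Math. IH\'ES \textbf{36} (1969), 23--58.

\bibitem[AV85]{AV}
M.~Artin and J.-L.~Verdier, \emph{Reflexive modules over rational double
points}, Math. Ann. \textbf{270} (1985), 79--82.

\bibitem[Aus86]{Aus}
M.~Auslander, \emph{Rational singularities and almost split sequences}, Trans.
Amer. Math. Soc. \textbf{293} (1986), 511--531.

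\bibitem[BHU87]{BHU}
J.~P.~Brennan, J.~Herzog and B.~Ulrich, \emph{Maximally generated
Cohen--Macaulay modules}, Math. Scand. \textbf{61} (1987), 181--203.

\bibitem[Bri68]{Bri}
E.~Brieskorn, \emph{Rationale Singularit\"aten komplexer Fl\"achen}, Invent.
Math. \textbf{4} (1968), 336--358.

\bibitem[DITV15]{DITV}
H.~Dao, O.~Iyama, R.~Takahashi and C.~Vial, \emph{Non-commutative resolutions
and Grothendieck groups}, J. Noncommut. Geom. \textbf{9} (2015), 21--34.

\bibitem[DG01]{DG}
Yu.~A.~Drozd and G.-M.~Greuel, \emph{Tame and wild projective curves and
classification of vector bundles}, J. Algebra \textbf{246} (2001), 1--54.

\bibitem[Esn85]{Esn}
H.~Esnault, \emph{Reflexive modules on quotient surface singularities}, J. Reine
Angew. Math. \textbf{362} (1985), 63--71.

\bibitem[Fal93]{Fal}
G.~Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic
Geom. \textbf{2} (1993), 507--568.

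\bibitem[Gab72]{Gab}
P.~Gabriel, \emph{Unzerlegbare Darstellungen I}, Manuscripta Math. \textbf{6}
(1972), 71--103.

\bibitem[Her78]{Her}
J.~Herzog, \emph{Ringe mit nur endlich vielen Isomorphieklassen von maximalen,
unzerlegbaren Cohen--Macaulay-Moduln}, Math. Ann. \textbf{233} (1978), 21--34.

\bibitem[IW10]{IW}
O.~Iyama and M.~Wemyss, \emph{The classification of special Cohen--Macaulay
modules}, Math. Z. \textbf{265} (2010), 41--83.

\bibitem[IMW25]{IMW}
S.~B.~Iyengar, L.~Ma and M.~E.~Walker, \emph{Ulrich modules over local rings of
dimension two}, arXiv:2510.02698.

\bibitem[IMWZ24]{IMWZ}
S.~B.~Iyengar, L.~Ma, M.~E.~Walker and Z.~Zhuang, \emph{Non-existence of Ulrich
modules over Cohen--Macaulay local rings}, arXiv:2403.15566.

\bibitem[Kah89]{Kahn}
C.~P.~Kahn, \emph{Reflexive modules on minimally elliptic singularities}, Math.
Ann. \textbf{285} (1989), 141--160.

\bibitem[KT17]{KT}
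T.~Kobayashi and R.~Takahashi, \emph{Ulrich modules over Cohen--Macaulay local
rings with minimal multiplicity}, arXiv:1711.00652. (Numbering as in the arXiv
version.)

\bibitem[Lip69]{Lip}
J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces
and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969), 195--279.

\bibitem[NY15]{NY}
Y.~Nakajima and K.~Yoshida, \emph{Ulrich modules over cyclic quotient surface
singularities}, arXiv:1504.07688.

\bibitem[Spi90]{Spi}
M.~Spivakovsky, \emph{Sandwiched singularities and desingularization of surfaces
by normalized Nash transformations}, Ann. of Math. \textbf{131} (1990),
411--491.

\bibitem[Ulr84]{Ulr}
B.~Ulrich, \emph{Gorenstein rings and modules with high numbers of generators},
Math. Z. \textbf{188} (1984), 23--32.

\bibitem[Wun88]{Wun}
J.~Wunram, \emph{Reflexive modules on quotient surface singularities}, Math.
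Ann. \textbf{279} (1988), 583--598.

\end{thebibliography}
\end{document}
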